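# Finite-Bias Reciprocal Relation of Thermoelectricity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:**

The first Kelvin relation, $\Pi=T\alpha$, links the Peltier and Seebeck coefficients of a conductor near equilibrium. It has been argued that Maxwell relations and the local equilibrium assumption (LEA) extend it beyond the linear regime, whereas calculations and experiments show thermoelectric reciprocity breaking down at finite bias. This leaves three questions: (a) whether any exact reciprocal relation between mean currents survives at finite bias, (b) for which materials the Kelvin relation itself survives, and (c) how large its violation can be. We answer them within the continuum theory, for transport coefficients that depend arbitrarily on the local state. For a homogeneous conductor of any shape, the differential response is obtained in closed form at arbitrary current and temperature difference. It yields an identity between two steady states (called "the finite-bias reciprocal relation of thermoelectricity"), which involves only quantities measured at the contacts and implies every other identity shared by such conductors. The Kelvin relation itself holds at all biases if and only if the Onsager matrix is the Hessian of a potential. It is then the Maxwell relation of that potential, which in general is not the equilibrium one. For graded conductors, no further identity exists at any order in the bias, and sharp bounds take its place. In particular, if the Seebeck coefficient has one sign and the thermal conductivity falls with temperature no faster than $T^{-2}$, the relative deviation of the open-circuit Peltier coefficient from Kelvin's value is at most the Carnot efficiency.

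# 1. Introduction

A thermoelectric material is described by the Seebeck coefficient $\alpha$, the Peltier coefficient $\Pi$ and the Thomson coefficient $\chi=d\Pi/dT-\alpha$. These are local properties. An experiment, however, controls the temperatures and potentials of the contacts and records the total currents. The two descriptions agree at small bias, but generators and coolers work at large bias, where the coefficients vary across the sample.

Kelvin [1] obtained $\Pi=T\alpha$ by treating the thermoelectric effects as if they were separate from conduction losses. Onsager [2] later derived it from microscopic reversibility, within linear response. Recently, Hua, Xue and Guo [3] defined "reversible" coefficients $\alpha_r$ and $\Pi_r$ through quasi-static processes and obtained $\Pi_r=T\alpha_r$ from a Maxwell relation. They identified these with the transport coefficients under LEA, and concluded that the Kelvin relation does not require linearity. However, $\alpha_r$ is the "Kelvin formula" of Peterson and Shastry, which generally differs from $\alpha$ [4, 5]. The behavior of the measured coefficients at finite bias is therefore not settled by that argument.

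Most direct studies of finite bias report a breakdown of reciprocity. It has been calculated for quantum dots [6, 7] and observed in mesoscopic junctions and spin valves [8, 9]. Fluctuation theorems do provide exact nonlinear relations, but these involve current noise and higher cumulants [10, 11]. In the continuum theory, the effect of temperature-dependent properties is expressed through correction parameters [12, 13] or weighted averages of the Thomson heat [14]. To our knowledge, there is no general finite-bias reciprocal relation for mean currents alone, no classification of the materials that preserve the Kelvin relation, and no sharp bound on its violation at a finite temperature difference.

The present work supplies these three results. Firstly, we define the Seebeck and Peltier coefficients of a biased conductor. Then, we solve the response of a homogeneous conductor exactly, derive its reciprocal relation, and determine when this takes the form of a Maxwell relation. Finally, we treat graded conductors.

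# 2. Differential Seebeck and Peltier coefficients

Let $\phi$ be the electrochemical potential per unit charge. In the continuum theory based on LEA, the electric current density and heat flux of an isotropic conductor are

$$\boldsymbol I_e=-\sigma(\nabla\phi+\alpha\nabla T),\qquad \boldsymbol q_h=\Pi\boldsymbol I_e-\kappa\nabla T. \tag{1}$$

In a steady state, $\boldsymbol I_e$ and the energy flux $\boldsymbol q_U=\boldsymbol q_h+\phi\boldsymbol I_e$ are divergence-free. With $\lambda=(\lambda_1,\lambda_2)=(\phi/T,-1/T)$, Eq. (1) reads

$$\begin{pmatrix}\boldsymbol I_e\\ \boldsymbol q_U\end{pmatrix}=-L\nabla\lambda,\qquad L=\sigma T\begin{pmatrix}1&\phi+T\alpha\\ \phi+\Pi&(\phi+\Pi)(\phi+T\alpha)+\kappa T/\sigma\end{pmatrix}. \tag{2}$$

Thus $\det L=\sigma\kappa T^3$, and $L$ is symmetric exactly when the *local* Kelvin relation $\Pi=T\alpha$ holds.

We assume that $L$ is smooth on a convex open set $U$ of states and has a positive definite symmetric part (positive entropy production). Its dependence on the state is otherwise arbitrary. The conductor is *homogeneous* if $L$ has no explicit dependence on position, and *graded* otherwise. It is *electroneutral* if $\sigma,\alpha,\Pi,\kappa$ do not depend on $\phi$, as is usual for bulk materials. The local Kelvin relation is used only where stated.

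Consider a connected body with two contacts, held in the states $\lambda^+$ and $\lambda^-$, and an otherwise insulated surface. Let $J=(I,W)$ be the electric and energy currents entering through contact $+$. The heat entering there is $Q=W-\phi I$. The function $J(\lambda^+,\lambda^-)$ is the *characteristic* of the body, and its differential conductance is

$$G_{ik}=\frac{\partial J_i}{\partial\lambda_k^+}\bigg|_{\lambda^-}. \tag{3}$$

At any operating point, we define the differential Seebeck and Peltier coefficients by

$$\alpha_d=-\frac{\partial\phi}{\partial T}\bigg|_I,\qquad \Pi_d=\frac{\partial W}{\partial I}\bigg|_T-\phi, \tag{4}$$

where $T$ and $\phi$ refer to contact $+$ and $\lambda^-$ is fixed. They reduce to the conventional coefficients at zero bias, and $\Pi_d=\partial Q/\partial I$ at open circuit. The chain rule gives

$$D\equiv\frac{G_{21}-G_{12}}{T}=\frac{\partial I}{\partial\phi}\bigg|_T\,(\Pi_d-T\alpha_d). \tag{5}$$

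We call $D$ the Kelvin defect. Its first expression remains defined where $\partial I/\partial\phi=0$. The Kelvin relation holds at an operating point when $D=0$.

# 3. Homogeneous conductors and the first Kelvin relation

*3.1 Derivation of the differential response at arbitrary bias*

Let $\psi$ be the harmonic function that equals 1 on contact $+$ and 0 on contact $-$, with zero normal derivative elsewhere. The shape factor is $g=\int|\nabla\psi|^2$, which for a bar is area over length. Appendix 1 shows that given contact states admit at most one steady state, and that it has the form $\lambda=\Lambda(\psi)$, where

$$L(\Lambda)\Lambda'=j,\qquad j=J/g,\qquad \Lambda(0)=\lambda^-,\quad\Lambda(1)=\lambda^+. \tag{6}$$

A prime denotes $d/ds$ for $0\le s\le1$. Conversely, each solution of Eq. (6) gives a steady state. Solutions of this form go back to Kohlrausch and Diesselhorst [15], and their uniqueness has been studied under further hypotheses on the coefficients [16, 17].

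Vary $j$ at fixed $\lambda^-$ and set $\xi=L\,\delta\Lambda$. We write $x\wedge y=x_1y_2-x_2y_1$ and $\partial_k=\partial/\partial\lambda_k$, and sum over repeated indices. Subtracting the variation of Eq. (6) from the derivative of $\xi$ gives

$$\xi_i'-\delta j_i=\partial_lL_{ik}\,(\Lambda_l'\,\delta\Lambda_k-\delta\Lambda_l\,\Lambda_k')=(\partial_1L_{i2}-\partial_2L_{i1})\,\Lambda'\wedge\delta\Lambda .$$

Since $j\wedge\xi=(\det L)\,\Lambda'\wedge\delta\Lambda$, this becomes

$$\xi'=\delta j+\tau\,(j\wedge\xi),\qquad \xi(0)=0,\qquad \tau_i=\frac{\partial_1L_{i2}-\partial_2L_{i1}}{\det L}. \tag{7}$$

The wedge product with $j$ closes Eq. (7) into a scalar equation,

$$(j\wedge\xi)'=j\wedge\delta j+(j\wedge\tau)(j\wedge\xi).$$

Its solution is

$$j\wedge\xi(s)=h(s)\,j\wedge\delta j,\qquad h(s)=\int_0^s\exp\Big(\int_{s_1}^{s}j\wedge\tau\,ds_2\Big)ds_1 . \tag{8}$$

Note that $h(1)>0$ at every bias. Inserting Eq. (8) in Eq. (7) and integrating, we have

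$$\delta j=\xi(1)-b\,\big(j\wedge\xi(1)\big),\qquad b=\frac1{h(1)}\int_0^1\tau(\Lambda(s))\,h(s)\,ds. \tag{9}$$

In particular, $\xi(1)=0$ forces $\delta j=0$. Hence the map from $J$ to $\lambda^+$ is never singular, the characteristic is smooth, and $G$ is invertible. With $\xi(1)=L\,\delta\lambda^+$, Eq. (9) gives the exact conductance,

$$G_{ik}=gL_{ik}-b_i\,(J_1L_{2k}-J_2L_{1k}), \tag{10}$$

where $L$ is evaluated at contact $+$. Substituting $\Lambda'(1)=L^{-1}j$ in the antisymmetric part, we find

$$G_{21}-G_{12}=g(L_{21}-L_{12})+g(\det L)\,b\cdot\Lambda'(1).$$

Therefore, for any shape, current and temperature difference,

$$\boxed{\,D=g\sigma\big[\,\Pi-T\alpha+\kappa T^2\,b\cdot\Lambda'(1)\,\big]\,} \tag{11}$$

with the local coefficients taken at contact $+$.

The vector $\tau$ has a simple meaning. The rows of $L\,d\lambda$ are the forms

$$\omega_1=\sigma(d\phi+\alpha\,dT),\qquad \omega_2=(\phi+\Pi)\,\omega_1+\kappa\,dT,$$

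and $d\omega_i=\tau_i\,\omega_1\wedge\omega_2$, where $\omega_1\wedge\omega_2=\sigma\kappa\,d\phi\wedge dT$. For an electroneutral conductor with resistivity $\rho=1/\sigma$, this gives

$$\tau_1=\frac1{\rho\kappa}\frac{d\rho}{dT},\qquad \tau_2=(\phi+\Pi)\,\tau_1-\frac{\chi}{\kappa}. \tag{12}$$

*3.2 Derivation of the finite-bias reciprocal relation of thermoelectricity*

The correction term in Eq. (9) vanishes when both currents are changed in the same proportion, because then $j\wedge\delta j=0$. Define the measurable vector $Y=G^{-1}J$. Setting $\delta j=j$ in Eqs. (8) and (9) gives $\xi(1)=j$, that is,

$$Y=\frac1g\,L(\lambda^+)^{-1}J. \tag{13}$$

Now take two steady states, A and B, of the same body. They share $\lambda^+$, while their values of $\lambda^-$ are arbitrary. From Eqs. (2) and (13),

$$J^A\cdot Y^B-J^B\cdot Y^A=\frac{\Pi-T\alpha}{g\kappa T^2}\;J^A\wedge J^B. \tag{14}$$

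Consequently, the local Kelvin relation is equivalent to the validity of

$$\boxed{\,J^A\cdot(G^B)^{-1}J^B=J^B\cdot(G^A)^{-1}J^A\,} \tag{15}$$

for all such pairs. We call Eq. (15) "the finite-bias reciprocal relation of thermoelectricity". It has the form of Betti's reciprocal theorem in linear elasticity, although the characteristic here is nonlinear. It contains no material or geometric parameter, and reduces to $G_{12}=G_{21}$ in linear response.

To express it in laboratory variables, let $\hat\phi$ and $\hat T$ be the changes at contact $+$ per unit relative increase of both currents. These are the changes that correspond to $\delta\lambda^+=Y$, and Eq. (15) becomes

$$I^A\hat\phi^B+\frac{Q^A}{T}\,\hat T^B=I^B\hat\phi^A+\frac{Q^B}{T}\,\hat T^A. \tag{16}$$

For example, let A be an open-circuit state with a finite temperature difference, and let B be a current-carrying state with $\hat T^B=0$. Then $Q^B/I^B=T\alpha_d^A$, however large the two biases are.

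It remains to show that no other identity has been missed. Consider any smooth characteristic, defined on an open set containing the equilibrium states $\lambda^+=\lambda^-$, with two properties:

(i) At equilibrium, $J=0$ and the conductance $G_0(\lambda)$ has a positive definite symmetric part.

(ii) For fixed $\lambda^-$, the map $\lambda^+\mapsto J$ is a diffeomorphism onto a set that is star-shaped about $J=0$.

Homogeneous conductors have both properties. Indeed, $G_0=gL$, the map in (ii) is one-to-one and nonsingular by Section 3.1, and $\Lambda(ts)$ solves Eq. (6) with current $tJ$ for $0\le t\le1$.

Suppose that such a characteristic obeys Eq. (15). Choose B with $\lambda^-=\lambda^+-tv$, where $v$ is any vector and $t\to0$. Then $J^B=tG_0v+O(t^2)$ and $Y^B=tv+O(t^2)$. The first order of Eq. (15) gives

$$J^A=G_0(\lambda^+)^{\mathsf T}\,Y^A$$

for every state A. Letting A approach equilibrium as well shows that $G_0$ is symmetric. Hence $G^{-1}J=G_0(\lambda^+)^{-1}J$ in every state.

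Next, fix $\lambda^-$ and $J$, and let $\Lambda(s)$ be the state of contact $+$ at which the currents are $sJ$. Then $\Lambda(0)=\lambda^-$ and

$$\Lambda'=G^{-1}J=G_0(\Lambda)^{-1}J .$$

This is Eq. (6) with the symmetric matrix $gL=G_0$.

Therefore, **a characteristic with properties (i) and (ii) obeys Eq. (15) if and only if it is that of a homogeneous conductor satisfying the local Kelvin relation.** Every identity common to these conductors is a consequence of Eq. (15).

*3.3 Relation between the Kelvin relation at finite bias and Maxwell relations*

We now ask when the stronger statement $D=0$ holds. At zero bias, Eq. (11) requires $\Pi=T\alpha$. For small $\Delta\lambda=\lambda^+-\lambda^-$ we have $h(s)\to s$ and $b\to\tau/2$, so that

$$D=\tfrac12\,g\sigma\kappa T^2\,\tau\cdot\Delta\lambda+O(|\Delta\lambda|^2). \tag{17}$$

Suppose that $D$ vanishes through first order around every equilibrium state. Then $L$ is symmetric and $\tau=0$ throughout $U$. Since $U$ is convex, $\tau=0$ makes each row of $L$ a gradient, $L_{ik}=\partial_kN_i$. The symmetry of $L$ in turn gives $N_i=\partial_i\Phi$. Thus,

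$$L_{ik}=\frac{\partial^2\Phi}{\partial\lambda_i\,\partial\lambda_k}. \tag{18}$$

Conversely, assume Eq. (18) and consider a body with any number of contacts. The fluxes are $-\nabla N_i$, so each $N_i$ is harmonic and constant on the contacts. This is Kirchhoff's transformation, applied to both fluxes. The currents at contact $c$ are then

$$J_i^c=\sum_{c'}g_{cc'}\,\partial_i\Phi(\lambda^{c'}), \tag{19}$$

with purely geometric constants $g_{cc'}$. Every block $\partial J^c/\partial\lambda^{c'}=g_{cc'}L(\lambda^{c'})$ is symmetric.

Therefore, **a homogeneous conductor obeys the Kelvin relation at all biases if and only if $L$ is the Hessian of a potential $\Phi$.** Moreover, validity through first order in one two-contact sample implies exact validity for every shape and number of contacts.

This identifies the role of Maxwell relations. The equilibrium densities of charge and energy are $\partial_1\Psi$ and $\partial_2\Psi$, where $\Psi$ is the pressure divided by $T$. The relation $\Pi_r=T\alpha_r$ of Ref. [3] is the Maxwell relation of $\Psi$, and $\alpha_r$ is $-\partial\phi/\partial T$ at fixed $\partial_1\Psi$. The finite-bias Kelvin relation is the Maxwell relation of $\Phi$, and $\alpha_d$ is the same derivative at fixed $\partial_1\Phi$. A flux potential of this kind is known for the ballistic currents of certain lattice gases [18].

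The two constructions coincide when $\Phi$ is a constant multiple of $\Psi$, which describes a single constant diffusivity. In general they differ, as two examples show.

For nondegenerate carriers of charge $e$ in a fixed parabolic band, with an elastic relaxation time proportional to $E^r$, the Boltzmann equation gives Eq. (18) with

$$\Phi\propto T^{r+5/2}\exp\frac{e\phi}{k_BT},\qquad\text{whereas}\qquad \Psi\propto T^{3/2}\exp\frac{e\phi}{k_BT}.$$

The Kelvin relation then holds at every bias, although $\alpha_d-\alpha_r=(r+1)k_B/e$.

For an electroneutral conductor with $\Pi=T\alpha$, Eq. (12) shows that $\Phi$ exists only when $\rho$ and $\alpha$ are both constant, while $\kappa(T)$ may be arbitrary. With $R=\rho/g$ and $\Delta T=T^+-T^-$, Eqs. (12) and (17) give

$$\Pi_d-T\alpha_d=\frac12\Big(TI\,\frac{dR}{dT}-\chi\,\Delta T\Big)+O(|\Delta\lambda|^2). \tag{20}$$

Any Thomson effect thus violates the Kelvin relation at first order, even though LEA and all equilibrium Maxwell relations hold. The conclusion of Ref. [3] does not extend to the coefficients measured at the contacts, for which the general law is Eq. (15).

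# 4. Graded conductors and the first Kelvin relation

*4.1 Absence of further identities*

Consider an electroneutral wire, $0\le s\le1$, with the cross section absorbed in $\rho(s,T)$ and $\kappa(s,T)$. Assume that $\Pi=T\alpha(s,T)$ at every point, and set $\varepsilon=\phi+T\alpha$. The steady state satisfies

$$\Lambda'=MJ,\qquad M=L^{-1}=\frac\rho T\begin{pmatrix}1&0\\0&0\end{pmatrix}+\frac1{\kappa T^2}\begin{pmatrix}\varepsilon^2&-\varepsilon\\-\varepsilon&1\end{pmatrix}. \tag{21}$$

Choose $\phi^-=0$ and $T^-=T_0+\theta$. Near equilibrium, the characteristic is equivalent to the function $F(J,\theta)=\lambda^+-\lambda^-$. Equation (21) immediately gives

$$F(0,\theta)=0,\qquad \frac{\partial F}{\partial J}(0,\theta)\ \text{is symmetric},\qquad \frac{\partial F}{\partial J}(0,0)>0. \tag{22}$$

The second condition is the Kelvin relation at zero bias. One might expect the local Kelvin relation to constrain the higher derivatives too, as it does in a homogeneous conductor. However, the construction in Appendix 2 shows that **every formal power series in $(I,W,\theta)$ satisfying Eq. (22) is the Taylor series of $F$ for some smooth graded wire obeying the local Kelvin relation.**

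Hence, at no order in the bias is there an additional reciprocal relation for mean currents that holds for all conductors in local equilibrium. In particular, some restriction such as homogeneity is necessary in Eq. (15).

*4.2 Sharp bounds at a finite temperature difference*

Although identities are lost, inequalities remain. Let the wire be a leg at open circuit between $T^+=T_h$ and $T^-=T_c<T_h$. Its coefficients may now be piecewise smooth in $s$, which includes segmented legs. Since $\kappa T'=Q>0$, temperature can serve as the coordinate. Let $\alpha(T)$ and $\nu(T)$ denote the values along the leg of the Seebeck coefficient and of the exponent $\nu=(\partial\ln\kappa/\partial\ln T)_s$. The open-circuit voltage is $V=\int_{T_c}^{T_h}\alpha\,dT$.

Suppose, following Kelvin, that a small current exchanges heat reversibly with the two contacts. The heats per unit charge then differ by $V$ and have the ratio $T_h/T_c$. The hot-side Peltier coefficient would be

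$$\Pi_K=T_h\,\frac{V}{\Delta T}, \tag{23}$$

which is the Kelvin relation for the mean Seebeck coefficient.

To obtain the true value, set $\phi^+=0$, so that $\phi(T)=\int_T^{T_h}\alpha\,dT$ at open circuit. Linearizing $\kappa T'=W-\varepsilon I$ about $I=0$ gives

$$\kappa\,\delta T'+(\partial_T\kappa)\,T'\,\delta T=\delta W-\varepsilon\,\delta I .$$

Introduce the positive weight

$$m(T)\propto\exp\int^T\frac{\nu}{T}\,dT,\qquad \int_{T_c}^{T_h}m\,dT=1.$$

The linearized equation becomes $(m\,\delta T)'=mT'(\delta W-\varepsilon\,\delta I)/Q$. Because $\delta T$ vanishes at both ends, $\Pi_d=\int\varepsilon m\,dT$. Weighted averages of this type are familiar in the treatment of the Thomson heat [12–14]. Interchanging the order of integration in the term containing $\phi$ yields

$$\Pi_d=\int_{T_c}^{T_h}\alpha\,w\,dT,\qquad w(T)=Tm(T)+\int_{T_c}^Tm\,dT . \tag{24}$$

The kernel satisfies

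$$\frac{dw}{dT}=(2+\nu)\,m,\qquad\int_{T_c}^{T_h}w\,dT=T_h. \tag{25}$$

The open-circuit profile does not depend on $\alpha$, so $\alpha(T)$ can be chosen independently of $w$. It follows that $\Pi_d=\Pi_K$ for every Seebeck profile if and only if $w$ is constant, that is, $\nu=-2$ along the leg. Kelvin's hypothesis is thus exact at a finite temperature difference for $\kappa\propto T^{-2}$. This is also the known condition for steady heat conduction to minimize entropy production [19].

Now assume $-2\le\nu\le n$. By Eq. (25), $w$ is nondecreasing. The upper bound on $\nu$ gives

$$m(T_h)\,(T/T_h)^n\le m(T)\le m(T_c)\,(T/T_c)^n .$$

Integrating over $T$, we obtain $T_c\,m(T_c)\ge B$ and $T_h\,m(T_h)\le B+n+1$, where

$$B=\frac{n+1}{(T_h/T_c)^{n+1}-1}. \tag{26}$$

For $n=-1$, $B$ takes its limiting value $1/\ln(T_h/T_c)$. Consequently, $B\le w\le B+n+2$ along the leg. If $\alpha$ does not change sign and $V\ne0$, then $\Pi_d/V$ is an average of $w$, and

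$$\boxed{\,B\le\frac{\Pi_d}{V}\le B+n+2\,} \tag{27}$$

Both bounds are sharp. For $\kappa\propto T^n$, the kernel equals $B$ at the cold end and $B+n+2$ at the hot end. Concentrating $\alpha$ near either end approaches the corresponding bound.

When $\kappa$ does not increase with temperature, we may take $n=0$. Then $B=T_c/\Delta T$, and Eq. (27) becomes

$$\left|\frac{\Pi_d}{\Pi_K}-1\right|\le1-\frac{T_c}{T_h}. \tag{28}$$

Thus, **the relative violation of the Kelvin relation (23) is at most the Carnot efficiency, and this constant cannot be improved.** The resistivity and the spatial variations of $\alpha$ and $\kappa$ do not enter the bound. Equations (27) and (28) also hold for a module of such legs whose voltages add with the same sign, since both $\Pi_d$ and $V$ are sums over the legs.

Table 1 collects the results.

Table 1 Reciprocity at finite bias for conductors obeying the local Kelvin relation.

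| Conductor | Exact identity at the contacts | Deviation from the Kelvin relation |
|---|---|---|
| Homogeneous, with $L_{ik}=\partial_i\partial_k\Phi$ | Maxwell relation of $\Phi$, for any number of contacts | None |
| Homogeneous, any other $L$ | Eq. (15), which is complete | Eq. (11), nonzero at first order |
| Graded | None beyond zero bias, at any order | Eq. (27) at open circuit, sharp |

# 5. Conclusions

(1) The differential response of a homogeneous two-contact conductor is given exactly by Eqs. (10) and (11), for any shape, bias and state dependence of the coefficients.

(2) With the local Kelvin relation, these conductors obey the finite-bias reciprocal relation (15). It involves only mean quantities at the contacts and characterizes their response completely.

(3) The Kelvin relation itself holds at all biases if and only if the Onsager matrix is a Hessian. The relevant Maxwell relation belongs to a transport potential, whose existence does not follow from LEA.

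(4) For graded conductors, the zero-bias Kelvin relation is the only general reciprocal relation among the Taylor coefficients of the mean currents.

(5) At open circuit, a graded or segmented leg obeys the sharp bounds (27), under the stated conditions on $\alpha$ and $\kappa$. Kelvin's reversible argument is exact for all Seebeck profiles precisely when $\kappa\propto T^{-2}$.

(6) The results rest on the local laws (1), and do not cover fluxes that are nonlinear in the local gradients. The general results of Section 3 apply to any pair of conserved flows of the form $-L\nabla\lambda$, such as coupled heat and mass diffusion.

# Appendix 1

This section proves the reduction to Eq. (6) and the uniqueness of the steady state. The body is a bounded connected Lipschitz domain, with contacts regular enough for $\psi$ to be continuous. A steady state is a function $\lambda(\boldsymbol x)$ with values in $U$, continuous up to the boundary and with square-integrable gradient, that satisfies the conservation laws in the weak form

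$$\int L_{ik}\nabla\lambda_k\cdot\nabla v=J_i\,(v^+-v^-). \tag{A1}$$

Here $v$ is any function with square-integrable gradient and constant values $v^\pm$ on the contacts.

Taking $v=\lambda_i$ and summing gives $J\cdot\Delta\lambda=\int\nabla\lambda\cdot L\nabla\lambda$. Hence either the state is uniform and $J=0$, or $J\cdot\Delta\lambda>0$. We consider the second case.

Use $p=J\cdot\lambda$ and $z=J\wedge\lambda$ as coordinates in $U$. Along the vector field $X=L^{-1}J$, the coordinate $p$ increases strictly, since $J\cdot L^{-1}J>0$. The integral curves of $X$ therefore solve a smooth equation $dz/dp=f(p,z)$.

Let $K\subset U$ be a compact set containing the range of $\lambda$. Replace $f$ by a smooth, compactly supported function that agrees with it near $K$. Let $u(p,z)$ be the value at $p=0$ of the solution through $(p,z)$. Then $\partial_zu>0$, and $du=\partial_zu\,(dz-f\,dp)$ on $K$.

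The form $J\wedge L\,d\lambda$ also annihilates $X$. Its value on the direction $\partial/\partial z$ is $J^\perp\cdot LJ^\perp/|J|^2>0$, where $J^\perp=(-J_2,J_1)$. Thus, on $K$,

$$J\wedge L\,d\lambda=a(\lambda)\,du,\qquad a>0. \tag{A2}$$

Set $v=u(\lambda(\boldsymbol x))$ in Eq. (A1), and take the wedge product with $J$. The result is

$$\int a\,|\nabla v|^2=(J\wedge J)(v^+-v^-)=0 .$$

Hence $u(\lambda)$ is constant. The range of $\lambda$ is connected, so it is an arc of one integral curve $\gamma$ of $X$. We may write $\lambda=\gamma(t(\boldsymbol x))$, where $d\gamma/dt=X(\gamma)$ and $t$ is a smooth function of $p$.

Then $L\nabla\lambda=J\nabla t$, and Eq. (A1) reduces to $\int\nabla t\cdot\nabla v=v^+-v^-$. The function $\psi/g$ satisfies the same identity. Choosing $v=t-\psi/g$ shows that this difference is constant, which proves Eq. (6).

For uniqueness, let $\tilde\Lambda$ be a second solution with the same contact states and with currents $\tilde J$. Choose $K$ to contain both ranges. Equations (6) and (A2) give

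$$a\,\frac{d}{ds}u(\tilde\Lambda)=\frac{J\wedge\tilde J}{g}.$$

Since $u(\lambda^+)=u(\lambda^-)$, we must have $J\wedge\tilde J=0$. Both $J\cdot\Delta\lambda$ and $\tilde J\cdot\Delta\lambda$ are positive, so $\tilde J=cJ$ with $c>0$. The two solutions then follow the same curve, along which $p$ is strictly increasing. They have the same end point only if $c=1$.

# Appendix 2

This section constructs a wire with any prescribed series satisfying Eq. (22). Degrees refer to the variables $(I,W,\theta)$.

We first match the linear term $\bar MJ$, where $\bar M$ is symmetric and positive definite. Take constants $\rho_0,\kappa_0$ and the profile $\alpha=\bar\alpha+\alpha_1\cos2\pi s$. Integrating Eq. (21) at equilibrium gives

$$\bar M_{22}=\frac1{\kappa_0T_0^2},\qquad \bar M_{12}=-\frac{\bar\alpha}{\kappa_0T_0},\qquad \bar M_{11}=\frac{\rho_0}{T_0}+\frac{\bar\alpha^2+\alpha_1^2/2}{\kappa_0}.$$

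These equations determine $\kappa_0$, $\bar\alpha$ and $\rho_0$. Because $\bar M>0$, we have $\rho_0>0$ for a sufficiently small $\alpha_1\ne0$. To first order, $T(s)-T_0$ equals the linear form

$$\ell_s=\theta+\frac1{\kappa_0}\Big[sW-T_0\Big(\bar\alpha s+\frac{\alpha_1}{2\pi}\sin2\pi s\Big)I\Big]. \tag{A3}$$

Suppose that all degrees below $N\ge2$ have been matched. Add to $(\rho,\alpha,\kappa)$ a term $c(s)(T-T_0)^{N-1}$, where $c$ is a smooth vector function. The matrix $M$ changes by $C(s)(T-T_0)^{N-1}$, up to terms of higher order in the deviation from equilibrium.

Any smooth symmetric matrix $C(s)$ can be produced in this way. Indeed, $\kappa$, $\alpha$ and $\rho$ successively control $M_{22}$, $M_{12}$ and $M_{11}$.

By Eq. (21), the profile $\Lambda$ first changes at degree $N$, and the feedback of this change on $MJ$ starts at degree $N+1$. The lower degrees of $F$ are therefore unaffected, and its part of degree $N$ changes by

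$$\Big[\int_0^1C(s)\,\ell_s^{\,N-1}\,ds\Big]J. \tag{A4}$$

The powers $\ell_s^{N-1}$ span all homogeneous polynomials of degree $N-1$. Otherwise, a nonzero linear functional would annihilate them. Since powers of arbitrary linear forms do span this space, the functional would define a nonzero homogeneous polynomial vanishing on the coefficients of every $\ell_s$. By Eq. (A3), this would be a nontrivial polynomial relation between $s$ and $\sin2\pi s$, which is impossible. Hence the bracket in Eq. (A4) can be any symmetric matrix $S$ of homogeneous polynomials of degree $N-1$.

Let $P$ be the mismatch at degree $N$. It remains to write $P=SJ$. By Eq. (22), $P$ has no term independent of $J$, and its part linear in $J$ already has a symmetric matrix. Every other term has one of the forms

$$\binom{If}{0},\qquad\binom{0}{Wf},\qquad\binom{W^2f}{0},\qquad\binom{0}{I^2f},$$

with $f$ a monomial. These equal $SJ$ for, respectively,

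$$S=f\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad f\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad f\begin{pmatrix}0&W\\W&-I\end{pmatrix},\quad f\begin{pmatrix}-W&I\\I&0\end{pmatrix}.$$

Thus degree $N$ can be matched, and the induction determines Taylor coefficients of $\rho,\alpha,\kappa$ in $T-T_0$ to all orders.

Borel's lemma [20] states that any sequence of smooth functions of $s\in[0,1]$ is the sequence of $T$-derivatives at $T_0$ of a smooth function of $(s,T)$. It supplies smooth $\rho,\alpha,\kappa$ with the required coefficients, and $\rho,\kappa>0$ near $T_0$. Each degree of $F$ depends on only finitely many of these coefficients, so this wire has the prescribed Taylor series.
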